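\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\YD}{{}^{\kk G}_{\kk G}\mathcal{YD}^{\Phi}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\BB}{\operatorname{Bar}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\comod}{\operatorname{comod}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

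\title[Finite Quasi-Quantum Groups in Positive Characteristic]{Finite Quasi-Quantum Groups over Abelian Groups in Positive Characteristic and Their Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-Hopf algebra, Nichols algebra, pointed tensor category, finite generation of cohomology}

\begin{abstract}
We prove the finite generation conjecture of Etingof and Ostrik for the comodule categories of all finite-dimensional coradically graded pointed coquasi-Hopf algebras over abelian groups of order prime to $6p$, in characteristic $p\geq 5$. The associator is arbitrary and generation in degree one is not assumed. We also show, in every characteristic and for every finite abelian group, that the associator is abelian on the support of a finite-dimensional Nichols algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the structure and the cohomology of finite-dimensional pointed coquasi-Hopf algebras over abelian groups in positive characteristic. The ground field $\kk$ is algebraically closed of characteristic $p$. We allow $p=0$ only when we say that the characteristic is arbitrary.

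In characteristic zero, Huang, Liu, Yang and Ye \cite{HLYY1,HLYY2} classified the coradically graded algebras of this kind. Their key result is that the associator is abelian on the support of a finite-dimensional Nichols algebra. It follows that all these algebras are bosonizations of Nichols algebras, as the generation conjecture of \cite{EGNO} predicts. For pointed Hopf algebras over arbitrary finite groups, a proof of generation in degree one has since been proposed in \cite{ASc}.

Two things change in characteristic $p$. The proof of the key result in \cite{HLYY2} ends with an induction that requires every positive integer to be nonzero in $\kk$. Moreover, generation in degree one is false, so that a fixed Nichols algebra may lie under infinitely many coquasi-Hopf algebras (Example \ref{ex}).

Let $G$ be a finite abelian group and $\Phi$ a normalized $3$-cocycle on $G$. For $V\in\YD$, let $G_V$ be the subgroup generated by the degrees that occur in $V$. Our first result removes the restriction on the characteristic (see Theorem \ref{t:ab}).

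\medskip
{\bf Theorem 0.1.} Let the characteristic be arbitrary and let $V\in\YD$, not necessarily semisimple. If $B(V)$ is finite dimensional, then $\Phi$ is abelian on $G_V$.
\medskip

The second result describes how generation in degree one can fail (see Theorems \ref{t:tower} and \ref{t:str}).

\medskip
{\bf Theorem 0.2.} Let $p\geq5$ and let $|G|$ be prime to $6p$. Let $M=R\#\kk G$ be a finite-dimensional coradically graded pointed coquasi-Hopf algebra. Up to a braided equivalence that removes the associator, $R^*$ is obtained from a Nichols algebra by successive central extensions by $\kk[z]/(z^p)$.
\medskip

Etingof and Ostrik \cite[Conjecture 2.18]{EO} conjectured that, for a finite tensor category $\C$ in any characteristic, the algebra $\Ext^*_\C(\one,\one)$ is finitely generated and each $\Ext^*_\C(\one,X)$ is a finitely generated module over it. Our main result is the following (see Theorem \ref{t:EO}).

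\medskip
{\bf Theorem 0.3.} For every $M$ as in Theorem 0.2, the category $\comod(M)$ satisfies the Etingof--Ostrik conjecture.
\medskip

In characteristic zero, the corresponding work on Hopf algebras is that of Ginzburg and Kumar \cite{GK}, of Mastnak, Pevtsova, Schauenburg and Witherspoon \cite{MPSW}, and of Andruskiewitsch, Angiono, Pevtsova and Witherspoon \cite{AAPW}. In characteristic $p$, the conjecture holds for finite group schemes \cite{FS}, and this contains the case $G=1$ of Theorem 0.3. The closest other results known to us concern Frobenius--Lusztig kernels \cite{Dr} and particular families of pointed and connected Hopf algebras \cite{NWW,ESW}.

We do not prove the conjecture for all pointed finite tensor categories in characteristic $p$. Our proof needs both the coradical grading and the condition on $|G|$; see Remark \ref{r:limits}.

Several of the ideas come from earlier work. Li and Liu \cite{LL} applied reflections and Cartan graphs to twisted Yetter--Drinfeld modules; see also \cite{Li}. We follow that approach to Theorem 0.1, using a fiber functor so that the ordinary reflection theory suffices. Testing a relation by adjoining it as a new generator is the method of Andruskiewitsch and Schneider \cite{AS}. Our treatment of central extensions adapts the transgression argument of Golod \cite{Go} and Wilkerson \cite{Wi}. We use shuffle products in place of Steenrod operations, so no coproduct is needed in that step.

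Section 2 collects the results that we quote. In Section 3 we prove Theorem 0.1 and study pre-Nichols algebras, assuming a theorem on central extensions which is proved in Section 4. Section 5 gives the applications to coquasi-Hopf algebras.

\section{Preliminaries}

We refer to \cite{EGNO} for tensor categories, to \cite{HS} for Nichols algebras, and to \cite{HLYY1,HLYY2} for coquasi-Hopf algebras.

\subsection{Twisted Yetter--Drinfeld modules}

Let $G$ be an abelian group, possibly infinite, with a normalized $3$-cocycle $\Phi$. Put
\[
\widetilde\Phi_g(x,y)=\frac{\Phi(g,x,y)\Phi(x,y,g)}{\Phi(x,g,y)}.
\]
The braided category $\YD$ is the center of $\Vect_G^\Phi$. Its objects are graded spaces $V=\bigoplus_gV_g$ on which $G$ acts projectively, preserving degrees. For vectors $x,y,z$ of degrees $g,h,l$ and for $e,f\in G$ we have
\begin{gather}
e\triangleright(f\triangleright x)=\widetilde\Phi_g(e,f)\,(ef)\triangleright x,\qquad
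e\triangleright(x\otimes y)=\widetilde\Phi_e(g,h)\,(e\triangleright x)\otimes(e\triangleright y),\label{e:act}\\
a((x\otimes y)\otimes z)=\Phi(g,h,l)^{-1}x\otimes(y\otimes z),\qquad
c(x\otimes y)=(g\triangleright y)\otimes x.\label{e:br}
\end{gather}
Cohomologous cocycles give equivalent braided categories, and the equivalence preserves degrees. Define
\[
\varepsilon_\Phi(g_1,g_2,g_3)=\frac{\widetilde\Phi_{g_1}(g_2,g_3)}{\widetilde\Phi_{g_1}(g_3,g_2)}
=\prod_{\sigma\in S_3}\Phi(g_{\sigma1},g_{\sigma2},g_{\sigma3})^{\operatorname{sgn}\sigma}.
\]
This is the value of $\Phi$ on the Pontryagin product of $g_1,g_2,g_3\in H_1(G,\Z)$. Hence $\varepsilon_\Phi$ is an alternating tricharacter that depends only on the class of $\Phi$. We call $\Phi$ {\bf abelian} if $\varepsilon_\Phi=1$. When $G$ is finite and $|G|\neq0$ in $\kk$, this means that every object of $\YD$ is a sum of one-dimensional objects.

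A {\bf pre-Nichols algebra} of an object $V$ of a braided tensor category is a connected graded Hopf algebra in that category which is generated by its degree one component $V$. It surjects onto the Nichols algebra $B(V)$. It equals $B(V)$ exactly when it has no nonzero primitive element of degree at least $2$.

\subsection{Reflections}

In this subsection the characteristic is arbitrary. Let $U=(U_1,\dots,U_\theta)$ be a tuple of finite-dimensional simple Yetter--Drinfeld modules over a Hopf algebra with bijective antipode. Suppose that $B(U_1\oplus\dots\oplus U_\theta)$ is finite dimensional. The Cartan matrix of $U$ is given by $a_{ii}=2$ and
\[
a_{ij}=-\max\{m\geq0:(\ad U_i)^m(U_j)\neq0\},\qquad i\neq j.
\]
One has $a_{ij}=0$ if and only if $c^2$ is the identity on $U_i\otimes U_j$. The $i$-th reflection replaces $U_i$ by $U_i^*$, and $U_j$ by $(\ad U_i)^{-a_{ij}}(U_j)$ for $j\neq i$. The new tuple again consists of simple objects and has a finite-dimensional Nichols algebra. Reflections are involutive up to isomorphism, and the iterated reflections of $U$ form a finite Cartan graph \cite[Chapters 13 and 14]{HS}.

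We shall use the following property of finite Cartan graphs; see \cite[Theorem 4.2]{HV}, and also \cite{CH} for rank two.

\begin{proposition}\label{p:HV}
If the Cartan matrix of $U$ is indecomposable, then some iterated reflection of $U$ has a Cartan matrix of finite type.
\end{proposition}

For a braiding of diagonal type with matrix $(q_{ij})$, one has \cite[Section 15.1]{HS}
\begin{equation}\label{e:aij}
-a_{ij}=\min\{m\geq0:(1+q_{ii}+\dots+q_{ii}^m)(1-q_{ii}^mq_{ij}q_{ji})=0\}.
\end{equation}

\subsection{Cohomology of connected graded algebras}

Let $A$ be a connected graded algebra. We write $\BB(A)=\bigoplus_n A_+^{\otimes n}$ for its normalized bar complex, which computes $\Tor^A=\Tor^A(\kk,\kk)$. The dual complex $C(A)$ is a differential graded algebra with cohomology $\HH(A)=\Ext^*_A(\kk,\kk)$. If $A$ has a homogeneous presentation, then every degree of $\Tor_2^A$ is the degree of one of the relations. By Noetherian we mean left and right Noetherian.

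\begin{definition}
A {\bf central $p$-extension} is a surjection $\pi\colon A\to B$ of finite-dimensional connected graded algebras with kernel $zA$, where $z$ is central and homogeneous, $z^p=0$, and $A$ is free over $S=\kk[z]/(z^p)$.
\end{definition}

Let $p$ be odd, and let $A\to B$ be a central $p$-extension. The filtration of $A$ by the ideals $z^iA$ has associated graded algebra $S\otimes B$. It induces a decreasing filtration of $\BB(A)$ and a dual increasing multiplicative filtration of $C(A)$. We call the filtration degree the {\bf weight}. We obtain a convergent multiplicative spectral sequence
\begin{equation}\label{e:ss}
E_1=\HH(S)\otimes\HH(B)\Longrightarrow\HH(A),\qquad \HH(S)={\textstyle\bigwedge}(a)\otimes\kk[b].
\end{equation}
Here $a$ has cohomological degree $1$ and weight $1$, $b$ has cohomological degree $2$ and weight $p$, and $\HH(B)$ has weight $0$. The differentials strictly lower the weight. They preserve every grading of $A$ for which $z$ is homogeneous.

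\subsection{Small quantum groups}\label{s:small}

Let $(a_{ij})$ be an indecomposable Cartan matrix of finite type, with symmetrizing integers $d_i\in\{1,2,3\}$ and positive roots $\Delta_+$. Let $q\in\kk$ be a root of unity whose order $N>1$ is prime to $6$. Let $\mathfrak u^+$ be the Nichols algebra with braiding matrix $(q^{d_ia_{ij}})$.

The positive part $U^+$ of the De Concini--Kac quantum group is graded by the root lattice. It is generated by root vectors $x_\beta$, $\beta\in\Delta_+$, and for a convex order on $\Delta_+$ it has the following properties.
\begin{itemize}
\item[(U1)] The ordered monomials in the $x_\beta$ form a basis.
\item[(U2)] There is one defining relation for each pair $\beta<\gamma$. It expresses the $q$-commutator of $x_\beta$ and $x_\gamma$ through the $x_\delta$ with $\beta<\delta<\gamma$.
\item[(U3)] The elements $x_\beta^N$ are central, and $\mathfrak u^+=U^+/(x_\beta^N:\beta\in\Delta_+)$.
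\end{itemize}
See \cite{DP,Lu}, and \cite{Dr} for these algebras in positive characteristic.

We recall why the characteristic plays no role here. The root vectors, the basis and the commutation relations are defined over $\Z[\zeta_N,1/N]$, in which the quantum integers $[2]$ and $[3]$ are units. This ring maps to $\kk$. Moreover, the basis is orthogonal for the form whose radical defines the Nichols algebra \cite[Section 38.2]{Lu}. The norm of a monomial vanishes at $q$ exactly when one of its exponents is at least $N$.

\begin{lemma}\label{l:small}
The algebra $\HH(\mathfrak u^+)$ is a finite module over a central subalgebra generated by finitely many classes of degree $2$. Every degree of $\Tor_2^{\mathfrak u^+}$ has the form $N\beta$ or $\beta+\gamma$, where $\beta,\gamma\in\Delta_+$ and $\beta\neq\gamma$.
\end{lemma}

\begin{proof}
The second statement follows from (U2) and (U3).

For the first we use Gulliksen's theorem \cite{Gu} in its noncommutative form \cite[Section 4]{NP}. It applies to a Noetherian connected graded algebra $Q$ that is free over a central graded polynomial subalgebra $Z$ in $n$ variables and satisfies $\dim\Tor^Q<\infty$. It says that $\HH(Q/Z_+Q)$ is finite over a central subalgebra generated by $n$ classes of degree $2$.

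Take $Q=U^+$ and $Z=\kk[x_\beta^N:\beta\in\Delta_+]$. Freeness follows from (U1). By (U1) and (U2), the algebra $U^+$ has a filtration whose associated graded algebra is a quantum affine space. This gives the other two hypotheses.
\end{proof}

\section{Nichols algebras and pre-Nichols algebras}

\subsection{The associator}

In this subsection the characteristic is arbitrary. We write $\Z^3$ additively, with standard basis $e_1,e_2,e_3$.

\begin{lemma}\label{l:fiber}
For every $3$-cocycle $\Psi$ on $\Z^3$, the category $\mathcal Y$ of finite-dimensional twisted Yetter--Drinfeld modules over $(\Z^3,\Psi)$ has a fiber functor.
\end{lemma}

\begin{proof}
The map $\Psi\mapsto\varepsilon_\Psi(e_1,e_2,e_3)$ identifies $H^3(\Z^3,\kk^*)$ with $\kk^*$. So we may assume that $\Psi(r,s,t)=\zeta^{r_1s_2t_3}$ for some $\zeta\in\kk^*$.

Let $T$ be the invertible operator $e_3\triangleright-$. It preserves degrees and commutes with all morphisms. Let $x\in X$, $y\in Y$, $z\in Z$ have degrees $r,s,t$. By \eqref{e:act},
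\[
T(x\otimes y)=\zeta^{r_1s_2}\,Tx\otimes Ty.
\]
Define natural linear isomorphisms by $J_{X,Y}(x\otimes y)=T^{s_3}x\otimes y$. Then
\begin{align*}
J_{X\otimes Y,Z}(J_{X,Y}\otimes1)(x\otimes y\otimes z)&=\zeta^{r_1s_2t_3}\,T^{s_3+t_3}x\otimes T^{t_3}y\otimes z,\\
J_{X,Y\otimes Z}(1\otimes J_{Y,Z})(x\otimes y\otimes z)&=T^{s_3+t_3}x\otimes T^{t_3}y\otimes z.
\end{align*}
The associativity constraint \eqref{e:br} takes the first expression to the second. Thus $J$ is a tensor structure on the forgetful functor $\mathcal Y\to\Vect$.
\end{proof}

By Tannakian reconstruction \cite[Section 5.4]{EGNO}, $\mathcal Y$ is the category of finite-dimensional comodules over a Hopf algebra $K$ with bijective antipode. The braiding makes $K$ coquasitriangular. So $\mathcal Y$ is a full braided subcategory of the Yetter--Drinfeld modules over $K$, closed under duals and subquotients. The results of Section 2.2 therefore apply in $\mathcal Y$.

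\begin{theorem}\label{t:ab}
Let $G$ be an abelian group and $V\in\YD$. If $B(V)$ is finite dimensional, then $\varepsilon_\Phi$ is trivial on $G_V$.
\end{theorem}

\begin{proof}
Suppose not. Since $\varepsilon_\Phi$ is a tricharacter, there are $g_1,g_2,g_3$ with $V_{g_i}\neq0$ and $\zeta=\varepsilon_\Phi(g_1,g_2,g_3)\neq1$. These elements are distinct because $\varepsilon_\Phi$ is alternating.

Let $\Psi$ be the pullback of $\Phi$ along the map $\Z^3\to G$, $e_i\mapsto g_i$. Give $V_{g_i}$ the degree $e_i$ and the pulled back action. This makes it an object of $\mathcal Y$, and we choose a simple subobject $U_i$ of it. By \eqref{e:br}, the braid group acts on $(U_1\oplus U_2\oplus U_3)^{\otimes n}$ by the restriction of its action on $V^{\otimes n}$. The degree $n$ part of a Nichols algebra is the image of the quantum symmetrizer. Hence $B(U_1\oplus U_2\oplus U_3)$ is finite dimensional.

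Let $(W_1,W_2,W_3)$ be any iterated reflection of $(U_1,U_2,U_3)$. By the definition of reflections, the $W_i$ are homogeneous and their degrees $h_1,h_2,h_3$ form a basis of $\Z^3$. Therefore
\[
\varepsilon_\Psi(h_i,h_j,h_l)=\zeta^{\pm1}\neq1\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\]
By \eqref{e:act}, this scalar is the commutator of the operators $h_j\triangleright-$ and $h_l\triangleright-$ on $W_i$. In particular, $h_j$ does not act on $W_i$ by a scalar. On $W_i\otimes W_j$ we have
\[
c^2(x\otimes y)=(h_j\triangleright x)\otimes(h_i\triangleright y),
\]
so $c^2$ is not the identity.

Thus the Cartan matrix of every iterated reflection has no zero entry. Its Dynkin diagram is a triangle, which is not of finite type. This contradicts Proposition \ref{p:HV}.
\end{proof}

\subsection{Braidings of order prime to $6p$}

For the rest of this section, $p\geq5$. Let $\Lambda$ be a finite abelian group of order prime to $6p$, written additively, and let $\chi$ be a symmetric bicharacter of $\Lambda$. We denote by $\Vect_\Lambda^\chi$ the category of $\Lambda$-graded spaces with the trivial associator and the braiding
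\[
x\otimes y\longmapsto\chi(\deg x,\deg y)\,y\otimes x.
\]
Given a homogeneous basis $(x_i)$ of an object, we put $q_{ij}=q_{ji}=\chi(\deg x_i,\deg x_j)$.

\begin{lemma}\label{l:cartan}
Let $U\in\Vect_\Lambda^\chi$ have a finite-dimensional Nichols algebra. Then its Cartan matrix is of finite type, and $q_{ij}^2=q_{ii}^{a_{ij}}$ for all $i,j$. In particular, if $q_{ii}=1$ then $q_{ij}=1$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that the Cartan matrix is indecomposable. By Proposition \ref{p:HV}, some iterated reflection $U'$ has a Cartan matrix of finite type. It again lies in $\Vect_\Lambda^\chi$.

For $U'$, the integers $m=-a_{ij}$ with $i\neq j$ are at most $3$. The sum $1+q_{ii}+\dots+q_{ii}^m$ is then nonzero, since $q_{ii}$ has order prime to $6$ and $p\geq5$. So \eqref{e:aij} gives $q_{ij}^2=q_{ii}^{a_{ij}}$ for $U'$.

The $i$-th reflection replaces $\deg x_j$ by $\deg x_j-a_{ij}\deg x_i$. It therefore replaces $q_{jl}^2$ by
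\[
q_{jl}^2\,q_{ij}^{-2a_{il}}\,q_{il}^{-2a_{ij}}\,q_{ii}^{2a_{ij}a_{il}}=q_{jl}^2.
\]
All these roots of unity have odd order, so the braiding matrix does not change. Hence $U$ and $U'$ have the same braiding matrix.
\end{proof}

Let $\Delta(U)$ be the finite root system whose simple roots $\alpha_i$ are indexed by the $i$ with $q_{ii}\neq1$. Let $\eta\mapsto\bar\eta$ be the homomorphism from its root lattice to $\Lambda$ with $\bar\alpha_i=\deg x_i$. The calculation above shows that the pullback of $\chi$ is invariant under the Weyl group. Consequently, for every root $\delta$ and every $\eta$ in the root lattice,
\begin{equation}\label{e:pair}
\chi(\bar\delta,\bar\eta)^2=\chi(\bar\delta,\bar\delta)^{\langle\eta,\delta^\vee\rangle},
\qquad\text{and $\chi(\bar\delta,\bar\delta)$ has order at least $5$.}
\end{equation}

\begin{lemma}\label{l:roots}
Let $\alpha$ be a simple root of $\Delta(U)$. Then $\bar\alpha\neq\bar\beta$ for every positive root $\beta$ not involving $\alpha$. Also $\bar\alpha\neq\bar\beta+\bar\gamma$ for any two distinct positive roots $\beta,\gamma$ not involving $\alpha$.
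\end{lemma}

\begin{proof}
Put $\eta=\alpha-\beta-\gamma$. For the first assertion, omit $\gamma$ throughout. Among those of $\alpha,\beta,\gamma$ that lie in the irreducible component of $\alpha$, choose a root $\delta$ of maximal length. Each of the remaining roots pairs with $\delta^\vee$ to give $0$ or $\pm1$. Moreover, $\alpha$ pairs nonpositively with $\beta$ and $\gamma$.

If $\delta=\alpha$, it follows that $2\leq\langle\eta,\delta^\vee\rangle\leq4$. Otherwise we may assume that $\delta=\beta$, and then
\[
\langle\eta,\delta^\vee\rangle=\langle\alpha,\beta^\vee\rangle-2-\langle\gamma,\beta^\vee\rangle\in\{-1,-2,-3,-4\}.
\]
In both cases \eqref{e:pair} gives $\chi(\bar\delta,\bar\eta)\neq1$. Hence $\bar\eta\neq0$.
\end{proof}

\subsection{Pre-Nichols algebras}

Fix $V\in\Vect_\Lambda^\chi$ with $\dim B(V)<\infty$. We replace $\Lambda$ by the subgroup generated by the degrees of $V$, and then by the quotient of that subgroup by the radical of $\chi$. This does not alter the braiding of any pre-Nichols algebra of $V$. So we may assume that the degrees of $V$ generate $\Lambda$ and that $\chi$ is nondegenerate. By Lemma \ref{l:cartan}, we now have $q_{ii}=1$ if and only if $\deg x_i=0$.

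On each irreducible component of $\Delta(V)$, the braiding matrix has the form $(q^{d_ia_{ij}})$ of Section \ref{s:small}, because $2$ and $3$ are invertible modulo $|\Lambda|$. Between different components we have $q_{ij}=1$. Thus the algebra $B(V)$ is an ordinary tensor product of algebras $\mathfrak u^+$ and of copies of $\kk[x]/(x^p)$ with $\deg x=0$.

If a root $\beta$ lies in a component whose parameter $q$ has order $N$, then $N\bar\beta$ lies in the radical of $\chi$, so it is zero. Lemma \ref{l:small} and the K\"unneth formula now give the following.

\begin{lemma}\label{l:base}
The algebra $\HH(B(V))$ is Noetherian. The $\Lambda$-degrees of $V$ and of $\Tor_2^{B(V)}$ lie in
\[
\Sigma=\{0\}\cup\{\bar\beta:\beta\in\Delta_+(V)\}\cup\{\bar\beta+\bar\gamma:\beta,\gamma\in\Delta_+(V),\ \beta\neq\gamma\}.
\]
\end{lemma}

\begin{theorem}\label{t:tower}
Let $A$ be a finite-dimensional pre-Nichols algebra of $V$. There is a chain
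\[
A=A^{(r)}\to A^{(r-1)}\to\dots\to A^{(0)}=B(V)
\]
of pre-Nichols algebras of $V$ in which each arrow is a central $p$-extension, with kernel generated by a primitive element of $\Lambda$-degree $0$.
\end{theorem}

\begin{proof}
We use induction on $\dim A$. Below, homogeneous means homogeneous for both the $\mathbb N$-grading and the $\Lambda$-grading.

{\bf Step 1.} Let $w\neq0$ be a homogeneous primitive element of $\mathbb N$-degree $n\geq2$ and $\Lambda$-degree $\lambda$. We show that $\lambda\in\Sigma$.

The quotient $A'=A/AwA$ is a pre-Nichols algebra of $V$ of smaller dimension, so it has a chain as in the theorem. Consider an arrow $A_1\to A_2$ of that chain. By \eqref{e:ss}, the $\Lambda$-graded space $\Tor_2^{A_1}$ is a subquotient of $\Tor_2^{A_2}\oplus V\oplus\kk$. Starting from Lemma \ref{l:base}, we see that all $\Lambda$-degrees of $\Tor_2^{A'}$ lie in $\Sigma$.

Write $A=T(V)/I$ and $A'=T(V)/I'$, so that $\Tor_2^{A'}=I'/(VI'+I'V)$. The ideals $I$ and $I'$ agree in degrees less than $n$. Hence the degree $n$ part of $VI'+I'V$ lies in $I$. A homogeneous lift of $w$ lies in $I'$ but not in $I$, so it gives a nonzero element of $\Tor_2^{A'}$. Thus $\lambda\in\Sigma$.

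{\bf Step 2.} We show that $\lambda=0$.

Filter $A$ by the spans of products of at most $m$ elements of $U=V\oplus\kk w$. Since $U$ consists of primitive elements, the associated graded Hopf algebra is a pre-Nichols algebra of $U$. Hence $B(U)$ is finite dimensional.

Suppose that $\lambda\neq0$. Then $\chi(\lambda,\deg x_i)\neq1$ for some basis vector $x_i$ of $V$. By Lemma \ref{l:cartan}, $\chi(\lambda,\lambda)\neq1$. So $w$ corresponds to a simple root $\alpha$ of $\Delta(U)$ with $\bar\alpha=\lambda$. The roots not involving $\alpha$ are those of $\Delta(V)$. Lemma \ref{l:roots} now says that $\lambda\notin\Sigma$, which contradicts Step 1.

{\bf Step 3.} If $A=B(V)$ there is nothing to prove. Otherwise, choose a nonzero homogeneous primitive element $z$ of maximal $\mathbb N$-degree. This degree is at least $2$. By Step 2, $z$ has $\Lambda$-degree $0$, so it braids trivially with all of $A$.

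It follows that $z^p$ and $xz-zx$, for $x\in V$, are primitive. They vanish by the choice of $z$. Thus $z$ is central and $z^p=0$. For $1<j<p$ the coproduct of $z^j$ contains the term $jz\otimes z^{j-1}$, so $z^j\neq0$ by induction on $j$. Hence $z$ generates the ordinary Hopf algebra $S=\kk[z]/(z^p)$.

The identity $\Delta(zu)=(z\otimes1+1\otimes z)\Delta(u)$ makes $A$ a connected graded $S$-module coalgebra containing $S$. Such a module is free by \cite[Theorem 4.4]{MM}. Therefore $A\to A/zA$ is a central $p$-extension. We conclude by applying the induction hypothesis to $A/zA$.
\end{proof}

To carry cohomological information up this chain, we need a result about associative algebras. Its proof occupies the next section.

\begin{theorem}\label{t:central}
Let $p$ be odd and let $A\to B$ be a central $p$-extension. If $\HH(B)$ is Noetherian, then so is $\HH(A)$.
\end{theorem}

Lemma \ref{l:base} and Theorems \ref{t:tower} and \ref{t:central} together yield the following.

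\begin{corollary}\label{c:noeth}
For every finite-dimensional pre-Nichols algebra $A$ in $\Vect_\Lambda^\chi$, the algebra $\HH(A)$ is Noetherian.
\end{corollary}

\section{The proof of Theorem \ref{t:central}}

Fix a central $p$-extension $\pi\colon A\to B$, with $z$ and $S$ as in Section 2.3. The main task is to extend some power of $b\in\HH^2(S)$ to a cohomology class of $A$.

\subsection{Shuffle products}

Since $S$ is central, the multiplication $S\otimes A\to A$ is an algebra map. Composing the induced map of bar complexes with the Eilenberg--Zilber shuffle map gives a chain map
\[
\BB(S)\otimes\BB(A)\longrightarrow\BB(S\otimes A)\longrightarrow\BB(A).
\]
In this way $\BB(S)$ is a graded commutative differential graded algebra, and $\BB(A)$ is a differential graded module over it.

Let $D=\bigwedge(e)\otimes\Gamma(t)$, with zero differential. Here $e$ has degree $1$, and the divided power algebra $\Gamma(t)$ has a basis $t^{(m)}$, $m\geq0$, with $t^{(m)}$ of degree $2m$ and
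\[
t^{(i)}t^{(j)}=\tbinom{i+j}{i}\,t^{(i+j)}.
\]
By Cartan's computation \cite{Ca}, the assignment
\[
e\longmapsto[z],\qquad t^{(m)}\longmapsto[z^{p-1}|z|z^{p-1}|z|\cdots|z^{p-1}|z]\quad(2m\text{ entries})
\]
is an injective quasi-isomorphism $D\to\BB(S)$ of differential graded algebras. We regard $D$ as a subcomplex of $\BB(A)$.

Let $K$ be the kernel of the surjection $\BB(A)\to\BB(B)$. It is a $D$-submodule, and it contains $D_+\BB(A)$ because $\pi(z)=0$.

\begin{lemma}\label{l:K}
If $m$ is a power of $p$, then the cycle $t^{(m)}$ is not a boundary in $K$.
\end{lemma}

\begin{proof}
We compute derived tensor products over $D$ by the two-sided bar construction. All complexes below are graded by the internal degree coming from $A$, and they are finite dimensional in each internal degree.

We first claim that the natural map
\begin{equation}\label{e:qis}
\kk\otimes^{L}_D\BB(A)\longrightarrow\BB(B)
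\end{equation}
is a quasi-isomorphism. Filter by weight, giving $e$ the weight $1$ and $t^{(m)}$ the weight $pm$. The associated graded map is \eqref{e:qis} for the algebra $S\otimes B$ in place of $A$. For that algebra, the shuffle map $D\otimes\BB(B)\to\BB(S\otimes B)$ is a $D$-linear quasi-isomorphism. The claim follows.

Now compare the exact sequences
\[
0\to D_+\to D\to\kk\to0\qquad\text{and}\qquad 0\to K\to\BB(A)\to\BB(B)\to0.
\]
By \eqref{e:qis} and the five lemma, the action map $D_+\otimes^L_D\BB(A)\to K$ is a quasi-isomorphism. It takes the cycle $t^{(m)}\otimes1$ to $t^{(m)}$.

The projection $\BB(A)\to\kk$ onto degree zero is a $D$-linear chain map. It induces a chain map
\[
D_+\otimes^L_D\BB(A)\longrightarrow D_+\otimes_D\kk=D_+/D_+^2,
\]
whose target has zero differential. This map takes $t^{(m)}\otimes1$ to the class of $t^{(m)}$. That class is nonzero, because $p$ divides $\binom mi$ for $0<i<m$. So $t^{(m)}\otimes1$ is not a boundary, and neither is its image in $K$.
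\end{proof}

\begin{proposition}\label{p:lift}
For some power $m$ of $p$, the restriction $\HH^{2m}(A)\to\HH^{2m}(S)$ is nonzero.
\end{proposition}

\begin{proof}
For each $j\geq0$, Lemma \ref{l:K} provides a cochain $u_j\in C^{2p^j}(A)$ that vanishes on the boundaries of $K$ and takes the value $1$ on $t^{(p^j)}$. Then $du_j$ vanishes on $K$. Hence $du_j=\pi^*o_j$ for a cochain $o_j\in C^{2p^j+1}(B)$. Since $\pi^*$ is injective, $o_j$ is a cocycle.

The classes of the $o_j$ generate a left ideal of $\HH(B)$, and this ideal is finitely generated. So for some $n$ we can write
\[
o_n=\sum_{j<n}f_jo_j+dh,
\]
where $f_j\in C(B)$ is a cocycle of degree $2p^n-2p^j$ and $h\in C^{2p^n}(B)$. Put
\[
y=u_n-\sum_{j<n}(\pi^*f_j)\,u_j-\pi^*h.
\]
Then $dy=0$. The cochains $\pi^*f_j$ and $\pi^*h$ have positive degree, so they restrict to zero on $S$. Therefore $y$ takes the value $1$ on the cycle $t^{(p^n)}$ of $\BB(S)$. We take $m=p^n$.
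\end{proof}

\subsection{End of the proof}

{\bf Proof of Theorem \ref{t:central}.} Take $m$ as in Proposition \ref{p:lift} and consider the spectral sequence \eqref{e:ss}. In cohomological degree $2m$, all weights of $E_1$ are at most $pm$, and the component of weight $pm$ is $\kk b^m$.

The restriction $C(A)\to C(S)$ preserves the weight filtrations, and $\HH^{2m}(S)$ is concentrated in weight $pm$. So a class of $\HH^{2m}(A)$ with nonzero restriction does not lie in filtration less than $pm$. Hence $E_\infty$ is nonzero in degree $2m$ and weight $pm$. This shows that $b^m$ is a permanent cycle.

The elements of $\HH(B)$ have weight $0$, so they are permanent cycles too. Thus the subalgebra
\[
P=\kk[b^m]\otimes\HH(B)\subset E_1
\]
consists of permanent cycles. It is Noetherian by Hilbert's basis theorem, and $E_1$ is a finite $P$-module on both sides.

The permanent cycles and the permanent boundaries are $P$-submodules of $E_1$ on both sides. So $E_\infty$ is a finite module over the image of $P$ on both sides, and it is a Noetherian algebra. Finally, $E_\infty=\gr\HH(A)$ for a filtration that is finite in each cohomological degree. Hence $\HH(A)$ is Noetherian. \hfill$\Box$

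\section{Finite quasi-quantum groups in positive characteristic}

Let $p\geq5$ and let $G$ be an abelian group of order prime to $6p$. Let $M$ be a finite-dimensional coradically graded pointed coquasi-Hopf algebra with $M_0=(\kk G,\Phi)$. Then $M=R\#\kk G$, where the coinvariant subalgebra $R$ is a coradically graded connected Hopf algebra in $\YD$. Its dual $R^*$ is a pre-Nichols algebra. Let $G'$ be the subgroup generated by the degrees that occur in $R^*$.

\begin{theorem}\label{t:str}
The category of twisted Yetter--Drinfeld modules over $(G',\Phi|_{G'})$ is braided equivalent to $\Vect_\Lambda^\chi$, where $|\Lambda|=|G'|^2$ and $\chi$ is symmetric. The pre-Nichols algebra $A\in\Vect_\Lambda^\chi$ corresponding to $R^*$ is obtained from its Nichols algebra by a finite chain of central $p$-extensions.
\end{theorem}

\begin{proof}
The Nichols algebra of the degree one part of $R^*$ is a quotient of $R^*$, so it is finite dimensional. By Theorem \ref{t:ab}, $\Phi$ is abelian on $G'$. Since $p\nmid|G'|$, the category in question is a pointed braided fusion category. Its group $\Lambda$ of simple objects has order $|G'|^2$.

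Such a category is determined up to braided equivalence by its quadratic form \cite[Section 3]{JS}. On a group of odd order, every quadratic form is $\lambda\mapsto\chi(\lambda,\lambda)$ for a symmetric bicharacter $\chi$. This proves the first assertion. The second is Theorem \ref{t:tower}.
\end{proof}

Each central $p$-extension multiplies the dimension by $p$. So if $p\nmid\dim M$, then $R^*$ is a Nichols algebra, and hence so is $R$. Applying this to an associated graded algebra gives the following.

\begin{corollary}
Let $p\geq5$, and let $M'$ be a finite-dimensional pointed coquasi-Hopf algebra over an abelian group of order prime to $6$. If $p\nmid\dim M'$, then $\gr M'$ is the bosonization of a Nichols algebra. In particular, $M'$ is generated by group-like and skew-primitive elements.
\end{corollary}

\begin{example}\label{ex}
The chain in Theorem \ref{t:str} can be arbitrarily long for a fixed group and a fixed Nichols algebra. Let $q$ have order $N>1$ prime to $6$, and let $x$ be primitive with $c(x\otimes x)=q\,x\otimes x$. Then $x^N$ is primitive in $\kk[x]$ and braids trivially, so each $x^{Np^r}$ is primitive. Hence $A=\kk[x]/(x^{Np^r})$ is a pre-Nichols algebra over $\Z_N$, and its chain has length $r$. For $r>0$, the Hopf algebra $A^*\#\kk\Z_N$ is not generated by group-like and skew-primitive elements.
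\end{example}

\begin{theorem}\label{t:EO}
Let $\C=\comod(M)$. The algebra $\Ext^*_\C(\one,\one)$ is finitely generated, and $\Ext^*_\C(\one,X)$ is a finitely generated module over it for every $X\in\C$.
\end{theorem}

\begin{proof}
Compose the equivalence of Theorem \ref{t:str} with the forgetful functor. This gives a tensor functor $F\colon\Vect_\Lambda\to\Vect_G^\Phi$ with $F(A)=R^*$. On simple objects, $F$ induces a homomorphism $\varphi\colon\Lambda\to G$.

As an abelian category, $\C$ is the category of $R^*$-modules in $\Vect_G^\Phi$. Its simple objects are the lines $\kk_g$, $g\in G$, with the trivial action. The functor $F$ induces an exact functor from $\Lambda$-graded $A$-modules to $\C$. It takes free modules to free modules, and these are projective because $\Vect_G^\Phi$ is semisimple.

Let $\HH(A)_\lambda$ be the space of extensions of $\kk$ by $\kk_\lambda$ in the category of $\Lambda$-graded $A$-modules, in all cohomological degrees. These spaces form a $\Lambda$-grading of $\HH(A)$. Applying $F$ to the bar resolution of $\kk$, we obtain
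\begin{equation}\label{e:ext}
\Ext^*_\C(\one,\kk_g)\cong\HH(A)^{g}:=\bigoplus_{\varphi(\lambda)=g}\HH(A)_\lambda.
\end{equation}
The functor $F$ commutes with shifts of degree, and $F(\kk_\lambda)\cong\one$ for $\lambda\in\ker\varphi$. Hence, under \eqref{e:ext}, the Yoneda product of $\Lambda$-homogeneous elements of $\HH(A)^g$ and $\HH(A)^1$ is a nonzero multiple of their product in $\HH(A)$. So the two products define the same homogeneous submodules.

By Corollary \ref{c:noeth}, $\HH(A)$ is Noetherian. Every right $\HH(A)^1$-submodule $L$ of $\HH(A)^g$ satisfies $L=L\HH(A)\cap\HH(A)^g$. Thus $\HH(A)^g$ is a Noetherian $\HH(A)^1$-module. It follows that each $\Ext^*_\C(\one,\kk_g)$ is a finitely generated module over $\Ext^*_\C(\one,\one)$. It also follows that the augmentation ideal of $\Ext^*_\C(\one,\one)$ is finitely generated.

The algebra $\Ext^*_\C(\one,\one)$ is connected graded, so it is finitely generated. It is graded commutative, hence Noetherian. For general $X$, the assertion follows from the long exact sequence of $\Ext$ by induction on the length of $X$.
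\end{proof}

\begin{remark}\label{r:limits}
Theorem \ref{t:ab} needs no hypothesis on $p$ or $|G|$, but the proof of Theorem \ref{t:EO} does.
\begin{itemize}
\item[(1)] If $2$ or $3$ divides $|G|$, there are Nichols algebras that are not of Cartan type, and Lemma \ref{l:roots} can fail. For instance, in type $A_2$ at a cube root of unity, the difference of the two simple roots lies in the radical of $\chi$.
\item[(2)] If $p$ divides $|G|$, the braiding need not be diagonal.
\item[(3)] If $M$ is not coradically graded, Theorem \ref{t:EO} applies to $\gr M$. We have not shown that enough cohomology classes of $\comod(\gr M)$ lift to $\comod(M)$.
\end{itemize}
\end{remark}

\end{document}
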